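\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\ml}{\operatorname{ML}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\hB}{\widehat B}
\newcommand{\hR}{\widehat R}
\newcommand{\hK}{\widehat K}
\newcommand{\hA}{\widehat A}

\title{On the Cancellation Property\\ of Double Danielewski Surfaces\\ and Other Non-normal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

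\begin{abstract}
Gupta and Sen proved that certain smooth double Danielewski surfaces fail cancellation. We drop their regularity hypothesis. In characteristic zero we list all double Danielewski surfaces that have the cancellation property. In positive characteristic prime to the two degrees we show that there are none. The list comes from a criterion which settles the Cancellation Problem for all Cohen--Macaulay affine surfaces over an algebraically closed field of characteristic zero. We also find the exact hypothesis for the stable isomorphism theorem of Gupta and Sen over $k[x]$.
\end{abstract}

\noindent
{\small {\bf Keywords}. Cancellation Problem, Double Danielewski Surface, Non-normal Surface, Divergence, Stable Isomorphism.}

\section{Introduction}

We write $C^{[n]}$ for a polynomial ring in $n$ variables over a ring $C$. Let $k$ be a field. An affine $k$-domain $B$ has the \emph{cancellation property} if $A^{[1]}\cong_k B^{[1]}$ implies $A\cong_k B$. Curves have this property \cite{AEH}, but Danielewski \cite{Da} found complex surfaces which do not. One is led to ask:

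\smallskip\noindent
{\bf Question 1}: Which two-dimensional affine domains have the cancellation property?
\smallskip

Gupta and Sen \cite{GS} introduced the \emph{double Danielewski surfaces}
\begin{equation}\label{B}
B_{d,e}=\frac{k[X,Y,Z,T]}{(X^dY-P(X,Z),\ X^eT-Q(X,Y,Z))},
\end{equation}
where $d,e\ge1$, $P$ is monic in $Z$ of degree $r\ge2$, and $Q$ is monic in $Y$ of degree $s\ge2$. Assuming that $P_ZQ_Y$ is a unit in
$$\Lambda=k[Y,Z]/(P(0,Z),Q(0,Y,Z)),$$
they proved that $B_{d,e}$ and $B_{d,e+1}$ are non-isomorphic rings with isomorphic cylinders \cite[Theorem 3.14, Corollary 3.15]{GS} (see also \cite{GS2}). Sufficient conditions for the failure of cancellation in larger families were given in \cite{SZ,GP,Ev}.

Over an algebraically closed field of characteristic zero, Question 1 has been answered for normal surfaces. Domains without non-zero locally nilpotent derivations have the cancellation property \cite{CM}. Flenner, Kaliman and Zaidenberg \cite[Theorem 0.3]{FKZ} proved that a normal affine surface with an $\A^1$-fibration over a smooth affine curve has it if and only if $\mathbb G_m$ acts effectively along the fibres, and that any number of variables can then be cancelled. Without the hypothesis of Gupta and Sen, however, $B_{d,e}$ is often not normal.

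In this paper we answer Question 1 for all double Danielewski surfaces with $\ch k\nmid rs$. If $\ch k=0$, then $B_{d,e}$ has the cancellation property exactly when it can be presented as
\begin{equation}\label{list}
x^dy=z^r,\qquad x^et=y^s+x^{e-1}z^{r-2}y^{s-2}(\beta_1y+\beta_2z)\qquad(\beta_1,\beta_2\in k),
\end{equation}
where $\beta_1=0$ if $(r,e)=(2,1)$, and $\beta_2=0$ if $(r,s,d,e)=(2,2,1,1)$ (Theorem \ref{zero}). If $\ch k=p>0$ and $p\nmid rs$, it never has the property (Theorem \ref{pos}).

The list is deduced from a general criterion (Theorem \ref{crit}). Over an algebraically closed field of characteristic zero, a Cohen--Macaulay surface with an additive group action is cancellative if and only if a certain space $M$ has dimension at most one. Here $M$ is the space of functions constant on the special fibres, modulo divergences of vertical vector fields. This extends the theorem of \cite{FKZ} to non-normal surfaces. Finally, over any field, we give a necessary and sufficient condition for $B_{d,e}$ and $B_{d,e'}$ to be stably isomorphic over $k[x]$ (Theorem \ref{stable}).

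Two cases remain open. When $p\mid rs$ we obtain only a necessary condition for cancellation, and an example in which cancellation holds. Among surfaces that are not Cohen--Macaulay, the criterion omits the proper subalgebras of finite codimension in the coordinate rings of cyclic quotients of $\A^2$.

Our stable isomorphisms come from formal changes of coordinate whose Jacobian is corrected with one more variable. This idea occurs in work of Asanuma \cite{As} and of Dubouloz, Moser-Jauslin and Poloni \cite{DMP}, and the computation in Proposition \ref{twist} generalizes that of \cite[Theorem 3.14]{GS}. The use of $M$ is modelled on Moser's classification of volume forms \cite{Mo}.

\section{Models and their twists}

Let $R$ be a one-dimensional affine $k$-domain with normalization $\widetilde R$. Let $x\in R$ be a non-zero non-unit such that $K=R[1/x]$ is regular.

\smallskip\noindent
{\bf Definition.} A \emph{model} is an affine domain $B\supseteq R$ such that $B[1/x]=K[z]=K^{[1]}$ and $B\cap K=R$.
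\smallskip

Put $\partial=\partial/\partial z$. A hat denotes $x$-adic completion, and $\hB\langle w\rangle$ is the completion of $\hB[w]$. A subscript $\fm$ on a completion denotes its direct factor at a maximal ideal $\fm\ni x$ of $R$. Put $\hK=\hR[1/x]$ and $\cT=\hB[1/x]$. Then $\hB\cap K[z]=B$ and $\hB\cap\hK=\hR$.

For large $c$, the substitution $z\mapsto z+x^cw$ maps $B$ into $B[w]$. It is an exponential map with ring of invariants $R$. Hence $\partial$ extends continuously to $\cT$, and $z\mapsto z+h$ defines a homomorphism $\hB\to\hB\langle w\rangle$ for each $h\in x^c\hB\langle w\rangle$. As usual, $\ml(B)$ is the intersection of the rings of invariants of all exponential maps on $B$.

The ring $\hK$ is a product of complete discretely valued fields $(K_i,v_i)$, one for each zero of $x$ on $\Spec\widetilde R$. We take $v_i(K_i^*)=\mathbb Z$ and write $\cT=\prod\cT_i$. Put
$$U_i=\{c\in\overline{K_i}\ :\ v_i(b(c))\ge0\text{ for all }b\in B\}.$$
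A \emph{disc of depth} $\rho\in\mathbb Q$ is a set $\{c: v_i(c-c_0)\ge\rho\}$. We recall some standard facts (\cite[6.2.4, 7.2.3]{BGR}, \cite[Chapter 2]{FP}).

\begin{lem}\label{discs}
\begin{enumerate}
\item[\rm(i)] $U_i$ is a non-empty finite disjoint union of discs. Its affinoid algebra is $\cT_i$, whose topology is given by the supremum norm. Over a finite extension of $K_i$, the ring $\cT_i$ becomes a product of Tate algebras in one variable, one for each disc.
\item[\rm(ii)] Let $f$ be an analytic function with $n$ zeros on a disc. If $n=0$, then $f$ is a constant multiple of $1+h$, with $h$ of norm less than one. If $n\ge1$, then $f$ maps the disc onto a disc with degree $n$; if also $\ch k=0$, then $\partial f$ has $n-1$ zeros on the disc.
\end{enumerate}
\end{lem}

\noindent
{\bf Definition.} The model $B$ is of \emph{disc type} if each $U_i$ is a single disc. An element $\zeta\in\cT$ is \emph{admissible} if $K[\zeta]$ is dense in $\cT$ and $\partial\zeta\in\hB^*$. The ring $B^\zeta=\hB\cap K[\zeta]$ is then called a \emph{twist} of $B$.

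\begin{prop}\label{twist}
A twist $B^\zeta$ is a model with coordinate $\zeta$ and completion $\hB$, and $(B^\zeta)^{[1]}\cong_RB^{[1]}$.
\end{prop}
\begin{proof}
Let $N$ be large. Choose $\eta\in K[\zeta]$ and $\zeta_0\in K[z]$ with $\eta-z,\ \zeta_0-\zeta\in x^{N+1}\hB$. The substitution $z\mapsto\eta+x^Nw$ defines a map $\sigma:\hB\to\hB\langle w\rangle$ which is the inclusion modulo $x$. By Taylor's formula, $\sigma(\zeta_0)\equiv\zeta+x^Nw\,\partial\zeta$ modulo $x^{N+1}$. Extend $\sigma$ to $\hB\langle w\rangle$ by
$$\sigma(w)=x^{-N}(\sigma(\zeta_0)-\zeta)\equiv w\,\partial\zeta\pmod x.$$
Then $\sigma$ is bijective modulo $x$, so it is an automorphism. Since $\sigma(\zeta_0)\in K[\sigma z]$, we have $K[\sigma z,\sigma w]=K[\eta+x^Nw,\zeta]=K[\zeta,w]$. Intersecting with $\hB\langle w\rangle$ gives $\sigma(B[w])=B^\zeta[w]$. In particular $B^\zeta$ is a two-dimensional affine domain. Its completion is $\hB$ by density.
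\end{proof}

\begin{lem}\label{conv}
Let $B$ be a model, and let $S=B[w]=A[w']$ with $R\subseteq A$, where $w$ and $w'$ are $n$-tuples of variables.
\begin{enumerate}
\item[\rm(i)] $A[1/x]=K[\zeta]$ for some $\zeta$ with $d\zeta\wedge dw'=dz\wedge dw$ over $K$.
\item[\rm(ii)] Suppose that for each $\fm\ni x$ there is an $\hR$-isomorphism $\theta:\hA_\fm\to\hB_\fm$ with $\partial\theta(\zeta)\in\hB_\fm^*$. Then $A$ is isomorphic to a twist of $B$.
\item[\rm(iii)] Let bars denote images in $S/\sqrt{\fm S}$. If $\overline B\subseteq\overline A$, then such a $\theta$ exists at $\fm$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Hamann's theorem \cite{Ha}, an algebra over a regular domain $K$ which is stably isomorphic to $K^{[1]}$ is $K^{[1]}$. The Jacobian of $(\zeta,w')$ lies in $K^*$, so we may rescale $\zeta$ to make it $1$.

(ii) The product $\theta:\hA\to\hB$ of these maps sends $A=\hA\cap K[\zeta]$ onto $B^{\theta(\zeta)}$.

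(iii) The $A$-algebra map $A^{[n]}\to S$ sending the variables to $w$ is surjective modulo $\sqrt{\fm A}$, and hence modulo each $\fm^N$. Its source and target are isomorphic, also modulo $\fm^N$, and Noetherian. So it is bijective modulo each $\fm^N$. Thus $\hA_\fm\langle w\rangle=\hB_\fm\langle w\rangle$, and setting $w=0$ gives an isomorphism $\theta$. Moreover, $\det(\partial w/\partial w')$ is a unit modulo $\fm$. This determinant equals $\partial\zeta/\partial z$, since $d\zeta\wedge dw=\det(\partial w/\partial w')\,dz\wedge dw$.
\end{proof}

Consider the fractional ideal $\fa=\{g\in\Frac R: g\partial(B)\subseteq B\}$. It is the same for all twists, since $\partial/\partial\zeta=(\partial\zeta)^{-1}\partial$.

\begin{lem}\label{iso}
Let $\ml(B)=R$, and let $\psi:B\to B^\zeta$ be a $k$-isomorphism. Then $\psi$ restricts to an automorphism $\phi$ of $R$, and $\psi(z)=a\zeta+b$ with $a,b\in\Frac R$ and $\phi(\fa)=a\fa$.
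\end{lem}
\begin{proof}
Every non-trivial exponential map on $B$ has ring of invariants $R$, and $B^\zeta$ has one with ring of invariants $R$. So $\psi(R)=R$, and $\psi(z)$ is a variable of $(\Frac R)[\zeta]$. Conjugation by $\psi$ takes $g\partial$ to $\phi(g)a^{-1}\partial/\partial\zeta$.
\end{proof}

\begin{lem}\label{alpha}
Suppose that $U_i$ is not a disc. Then there is $\alpha\in\cT_i$, with $\partial\alpha=0$, which is constant on each disc but not on $U_i$. It can be chosen so that $\zeta_N=z+x^{-N}\alpha$ is admissible for all large $N$.
\end{lem}
\begin{proof}
The idempotents of the discs are defined over a finite Galois extension of $K_i$. Their span descends to an \'etale $K_i$-subalgebra of $\cT_i$. Take $\alpha\notin K_i$ in this subalgebra, with minimal polynomial $\mu$, and choose $h\in K_i[T]$ with $h\mu'\equiv1$ modulo $\mu$. For large $N$, the iterates of $x^N\zeta_N=\alpha+x^Nz$ under the Newton map $T\mapsto T-\mu(T)h(T)$ converge to $\alpha$. So the closure of $K[\zeta_N]$ contains $\alpha$, and hence $z$. Finally, $\partial\zeta_N=1$.
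\end{proof}

\begin{lem}\label{diam}
Let $k$ be algebraically closed of characteristic zero, and let $B$ be a model with $\ml(B)\ne R$. If $U_i$ consists of $l$ discs, all of depth at least $\rho$, then $U_i$ lies in a disc of depth $\rho-l$.
\end{lem}
\begin{proof}
Two additive group actions with different invariants lift to the normalization $\widetilde B$. A general orbit of each dominates the quotient curve of the other. So the rings of invariants in $\widetilde B$ are $\widetilde R=k[\pi]$ and $k[f]$, for some $\pi$ and $f$. Each element of $\widetilde B$ is integral over both $k(\pi)[f]$ and $k(f)[\pi]$, so its minimal polynomial over $k(\pi,f)$ has coefficients in $k[\pi,f]$. Hence $U_i=\{c:v_i(f(c))\ge0\}$.

Let $n=\deg_zf$. The generic fibre of $f$ is an affine line on which $\pi$ has degree $n$, so $d\pi$ has $n-1$ zeros on it. Therefore, on each component of the curve $\partial f=0$ in $\Spec K[z]$, the function $f$ is constant or has degree at most $n-1$. It follows that $v_i(f(\xi))\ge-(n-1)$ for every root $\xi\in\overline{K_i}$ of $\partial f$. Thus $V=\{c:v_i(f(c))\ge-n\}$ contains all $n$ zeros of $f$ and all $n-1$ zeros of $\partial f$. By Lemma \ref{discs}(ii), $V$ is a single disc.

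Some disc of $U_i$ contains at least $n/l$ zeros of $f$. The minimum of $v_i(f)$ on it is $0$. Lowering its depth by $\epsilon$ lowers this minimum by at least $\epsilon n/l$. Hence $V$ has depth at least $\rho-l$.
\end{proof}

\begin{prop}\label{many}
Let $B$ be a model which is not of disc type. If $\ml(B)=R$, or if $k$ is algebraically closed of characteristic zero, then $B$ does not have the cancellation property.
\end{prop}
\begin{proof}
Take $i$ and $\zeta_N$ as in Lemma \ref{alpha}, and put $A_N=B^{\zeta_N}$. By Proposition \ref{twist}, it suffices to show that $A_N\not\cong B$ for large $N$. The set attached to $A_N$ at $i$ is $\zeta_N(U_i)$. Its discs are translates of those of $U_i$, and its diameter tends to infinity with $N$.

If $\ml(B)\neq R$, then Lemma \ref{diam} gives $\ml(A_N)=R$ for large $N$. So all non-trivial exponential maps on $A_N$ have the same invariants, and $A_N\not\cong B$.

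Let $\ml(B)=R$. Put $\mathfrak b_N=\{g\in\Frac R:g\zeta_N\in A_N+\Frac R\}$. Then $\fa\mathfrak b_N$ is a non-zero ideal of $R$ which does not depend on the choice of the coordinate of $A_N$. By Lemma \ref{iso}, its colength is the same for all $N$ with $A_N\cong B$. But $v_i(g)+v_i(\zeta_N(c)-\zeta_N(c'))\ge0$ for $g\in\mathfrak b_N$ and $c,c'\in U_i$. So this colength tends to infinity.
\end{proof}

\section{Main Theorems}

We begin with some conventions for the ring $B=B_{d,e}$ of (\ref{B}). Let $x,y,z,t$ be the images of the variables, and put $R=k[x]$, $B_0=R[y,z]$ and $m=rs$. Then $B$ is a model with $\ml(B)=R$ \cite[Lemma 3.3, Theorem 3.8]{GS}. We have $B/xB=\Lambda[t]$, and $\Lambda$ has the basis $z^iy^j$ ($i<r$, $j<s$). There is just one index $i$ in the notation of Section 2, and we omit it.

The ring $B$ depends only on $B_0$ and the ideal $(x^e,Q)B_0$. The quotient $B_0/(x^e,Q)$ is free over $R/(x^e)$ on the $z^iy^j$. Expressing $y^s$ in this basis and comparing lengths, we may replace $Q$ by a polynomial with $\deg_ZQ<r$. We do so in Sections \ref{s1} and \ref{s2}. Then $x^{ds+e}t$ is a monic polynomial of degree $m$ in $R[z]$. The elements
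\begin{equation}\label{basis}
z^iy^jt^l\qquad(0\le i<r,\ 0\le j<s,\ l\ge0)
\end{equation}
have distinct degrees in $z$ and form an $R$-basis of $B$. Hence $U=\{c:v(t(c))\ge0\}$. If $U$ is a disc, its depth is
\begin{equation}\label{rho}
\rho=\frac{ds+e}{m}\le\frac d2+\frac e4<d+e-1.
\end{equation}

\subsection{A criterion for cancellation}\label{s1}

In this subsection $\ch k=0$, and $B$ is a model. We assume either that $k$ is algebraically closed or that $B=B_{d,e}$. Thus $K_i=k((\pi_i))$. Put
$$\fn=\sqrt{xB},\qquad\cD=\{g\in K[z]:g\partial(B)\subseteq B\}.$$
The divergence of $g\partial$ is $\partial g$; it does not depend on the choice of $z$. Define
$$M=M(B)=\text{the image of }R+\fn\text{ in }K[z]/\partial\cD.$$
This $R$-module is supported on the zeros of $x$. Its localization at any maximal ideal $\fm$ is the image of $R_\fm+\sqrt{\fm B_\fm}$ in $(\Frac R)[z]$ modulo divergences of $R$-derivations of $B_\fm$. So $M$ depends only on $B$ and $R$. If $z\partial$ preserves $B$, then $B$ is graded by the degree in $z$. In that case $M=0$, because $\partial(bz)=(n+1)b$ for $b$ homogeneous of degree $n$.

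\begin{lem}\label{fin}
If $\dim_kM<\infty$, then $B$ is of disc type.
\end{lem}
\begin{proof}
Otherwise take $\alpha$ as in Lemma \ref{alpha}. Choose $g_N\in K[z]$ so close to $x^{-N}\alpha$ that $\partial g_N\in xB$ and $g_N-x^{-N}\alpha\in\hB$. There is $c$ with $x^cM=0$ and $x^c\cD\subseteq B$. Then $x^{2c}g_N\in B+K$, so $\alpha\in x^{N-2c}\hB+K$ for all $N$. This forces $\alpha$ to be constant on $U_i$, a contradiction.
\end{proof}

Until Theorem \ref{crit}, let $B$ be of disc type. The disc $U_i$ contains the mean of the conjugates of any of its points. After translating $z$ by an element of $K$, we may therefore assume that $U_i=\{c:v_i(c)\ge\rho_i\}$ for all $i$. Then $\cT_i$ is the completion of $K_i[z]$ for the discrete valuation
$$\nu_i\Big(\sum a_nz^n\Big)=\min_n\,(v_i(a_n)+n\rho_i).$$
Call $h\in\cT$ \emph{small} if all $\nu_i(h)>0$. The ring $\hB$ is open in $\{h:\nu_i(h)\ge0\text{ for all }i\}$, and its small elements form the closure $\widehat\fn$ of $\fn$.

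A unit of $\hB$ is the sum of an element of $\prod_ik^*$ and a small element. By Hensel's lemma the first summand lies in $\hB\cap\hK=\hR$. So $\hB_\fm^*=k^*+\widehat\fn_\fm$. Termwise integration shows that every unit of $\hB$ has a primitive $\zeta\in\cT$, and that every such $\zeta$ is admissible.

Put $\Omega=\cT\,dz$, $\omega=\hB\,dz$ and $\widehat\cD=\{g\in\cT:g\partial(\hB)\subseteq\hB\}$. For $\delta=g\partial$, the Lie derivative is $L_\delta(h\,dz)=d(gh)$. Hence
$$\cE:=d\widehat\cD=\{L_\delta\eta:\delta\in\operatorname{Der}_{\hR}(\hB),\ \eta\in\omega\}.$$
This subspace of $\Omega$ is open, and $M$ is the image of $(\hR+\widehat\fn)\,dz$ in $\Omega/\cE$. This description is the same for all twists of $B$. Let $M^*\subseteq M$ be the image of $\hB^*dz$. For $\eta\in M^*$ and $\eta'\in M$, we have $\eta+\epsilon\eta'\in M^*$ for all but finitely many $\epsilon\in k$.

Let $\psi$ be a continuous $k$-automorphism of $\cT$, or of a product of some of the $\cT_\fm$, with $\psi(\pi_i)=\lambda\pi_i$ for all $i$, where $\lambda\in k^*$. It preserves each $\nu_i$, and on $\cT_i$
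$$\psi(z)=b_i+\gamma_iz(1+\text{small}),\qquad\gamma_i\in k^*,\quad v_i(b_i)\ge\rho_i.$$
On the associated graded ring $k[\pi_i^{\pm1},z]$ it is triangular, with eigenvalue $\lambda^a\gamma_i^n$ at $\pi_i^az^n$. Thus $\psi$ is locally finite on $\cT$ and on $\Omega$ modulo each term of the valuation filtration. Passing to the limit gives a Jordan decomposition $\psi=\psi_s\psi_u$. Both factors are algebra automorphisms commuting with $d$, and they preserve every open $\psi$-stable subspace.

\begin{lem}\label{jordan}
Suppose that $\psi$ as above preserves $\hB$ and $\omega$. Then $\psi$ is diagonalizable on $M$. It acts on $M$ with finite order if $\lambda=1$, and trivially if in addition all $\gamma_i=1$.
\end{lem}
\begin{proof}
The operator $\delta=\log\psi_u$ is an $\hR$-derivation of $\hB$, and $L_\delta$ preserves $\omega$. For $\eta\in\omega$ we get $\psi_u\eta-\eta=\sum_{j\ge1}L_\delta^j\eta/j!\in\cE$. So $\psi$ acts on $M$ as $\psi_s$. This proves the first and last assertions.

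Let $\lambda=1$, and work at one $\fm$. All $\gamma_i$ over $\fm$ have a common value $\gamma$, since $\partial\psi(z)\in\hB^*$. If $\gamma$ is a root of unity, then $\psi_s$ has finite order. Otherwise let $\delta'$ act as multiplication by $n$ on the $\gamma^n$-eigenspace of $\psi_s$. This is an $\hR$-derivation of $\hB_\fm$. The operator $L_{\delta'}$ preserves $\omega_\fm$ and is diagonalizable with positive integer eigenvalues modulo each term of the filtration. Hence $\omega_\fm\subseteq\cE$ and $M_\fm=0$.
\end{proof}

\begin{lem}\label{taylor}
Let $g\in\widehat\cD$ and $\partial g\in\hB$. Then $\nu_i(g)\ge\rho_i$ for all $i$. If $1+\partial g\in\hB^*$, then $z\mapsto z+g$ defines an automorphism of $\hB$.
\end{lem}
\begin{proof}
The identity $g^{j+1}\partial^{j+1}=(g\partial-j\,\partial g)\circ g^j\partial^j$ shows that each $g^j\partial^j$ preserves $\hB$. By Taylor's formula, $z\mapsto z+g$ maps $B$ into $\hB$. So $z+g$ maps $U_i$ into itself, and $\nu_i(g)\ge\rho_i$. If $1+\partial g$ is a unit, the substitution is an automorphism $\psi$ of $\cT$ with $\psi(\hB)\subseteq\hB$. Equality follows from local finiteness.
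\end{proof}

\begin{prop}\label{suff}
If $0\in M^*$, then $M=0$. If $\dim_kM\le1$, then every twist of $B$ is isomorphic to $B$.
\end{prop}
\begin{proof}
If $0\in M^*$, there is an admissible $\zeta\in\widehat\cD$. The derivation $\zeta\,\partial/\partial\zeta=(\partial\zeta)^{-1}\zeta\partial$ preserves $B^\zeta$, so $M=M(B^\zeta)=0$.

Let $\dim_kM\le1$, and let $\zeta$ be admissible. By the first part, $\gamma\,d\zeta-dz\in\cE$ for some $\gamma\in k^*$. Since $\widehat\cD$ is open, $\gamma\zeta=z+g+b$ with $g\in\widehat\cD$ and $b\in K$. The automorphism $z\mapsto z+g$ of Lemma \ref{taylor} maps $\hB\cap K[z]$ onto $\hB\cap K[\zeta]$.
\end{proof}

\begin{prop}\label{nec}
If $\ml(B)=R$ and every twist of $B$ is isomorphic to $B$, then $\dim_kM\le1$.
\end{prop}
\begin{proof}
Suppose that the support $\Sigma$ of $M$ is non-empty. Let $\Phi$ be the group of $k$-automorphisms of $R$ preserving $\Sigma$. For each admissible $\zeta$, choose $\psi,\phi,a$ as in Lemma \ref{iso}. Since $M(B^\zeta)=M(B)$, we have $\phi\in\Phi$. Replace all completions by their factors over $\Sigma$. Then $\psi$ induces an automorphism of $\hB$ with $\psi(dz)=a\,d\zeta$.

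\smallskip\noindent
\emph{Case 1: $\Phi$ is infinite.} This includes the case $B=B_{d,e}$. The group $\Phi$ acts on the smooth projective model of $R$, and preserves both the points at infinity and the points over $\Sigma$. Hence $\widetilde R=k[\pi]$, the only point over $\Sigma$ is $\pi=0$, and $\phi(\pi)\in k^*\pi$. Multiplying $z$ by an element of $K^*$, we may assume that $\fa\widetilde R=\widetilde R$. Then $a\in k^*$.

Let $\Gamma$ be the group of all automorphisms to which Lemma \ref{jordan} applies. We have shown that $\Gamma\times k^*$ is transitive on $M^*$. The map $\psi\mapsto(\lambda,\gamma)$ is a homomorphism whose kernel acts trivially on $M$. So $\Gamma$ acts by commuting diagonalizable operators. The complement of $M^*$ in $M$ is empty or a hyperplane, so each $\psi\in\Gamma$ has an eigenvector in $M^*$. By commutativity and transitivity, $\psi$ is a scalar. Therefore $M^*$ lies in a line, and so does $M$.

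\smallskip\noindent
\emph{Case 2: $\Phi$ is finite.} Here $k$ is algebraically closed. Consider the pairs $(\chi,u)$, where $\chi$ is an $\hR$-automorphism of $\hB$, $u\in\widetilde R^*$ and $\chi(\omega)=u\omega$. The operators $u^{-1}\chi$ act locally finitely on $M$. They form a group $\Delta$ containing the scalars.

If $\zeta$ and $\zeta'$ give the same $\phi$, then $a\fa=a'\fa$, so $a'/a\in\widetilde R^*$. The pair $(\psi'\psi^{-1},a'/a)$ carries $d\zeta$ to $d\zeta'$. Thus $\Delta$ has finitely many orbits on $M^*$. By Lemma \ref{jordan}, the kernel of $(\chi,u)\mapsto(u,(\gamma_i))$ acts trivially, and the pairs with $u=1$ act with finite order. As $\widetilde R^*/k^*$ is finitely generated, $\Delta$ is abelian and $\Delta/k^*$ has finite torsion-free rank.

The set $M^*$ is not contained in a finite union of proper subspaces. So some orbit $\Delta\eta$ with $\eta\in M^*$ spans $M$, and an operator commuting with $\Delta$ is determined by its value at $\eta$. Suppose that $\dim_k M\ge2$. Then $\Delta$ contains a non-scalar $\tau$, and $2\le\dim_k k[\tau]<\infty$. For almost all $\epsilon\in k$, the operator $1+\epsilon\tau$ is invertible and sends $\eta$ into $M^*$. These operators therefore lie in finitely many cosets of $\Delta$, and they generate a group of finite rank modulo $k^*$.

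Now $k[\tau]$ maps onto $k\times k$ or onto $k[T]/(T^2)$. The unit group of this quotient, modulo $k^*$, is $k^*$ or $(k,+)$, and the $1+\epsilon\tau$ give almost all of its elements. Both groups have infinite rank, which is a contradiction.
\end{proof}

\begin{lem}\label{toric}
Let $k$ be algebraically closed. Suppose that $x$ is non-constant along a morphism $\ell$ from $\A^1$ to the regular locus of $\Spec B$. Then $\Spec\widetilde B$ is a cyclic quotient of $\A^2$, the derivation $z\partial$ preserves $\widetilde B$, $\dim_k\widetilde B/B<\infty$, and $\ml(B)\ne R$.
\end{lem}
\begin{proof}
The curve $\Spec\widetilde R$ is dominated by $\A^1$. So $\widetilde R=k[\pi]$, and $\ell$ meets every fibre of $\pi$. The ring $\{h\in K[z]:\nu_i(h)\ge0\text{ for all }i\}$ is normal, contains $B$, and is multiplied into $B$ by a power of $x$. Hence it is $\widetilde B$. So the fibre over the $i$-th zero $\pi=a_i$ of $x$ is irreducible, and its multiplicity $n_i$ is the denominator of $\rho_i$. As $\ell$ meets each fibre, $B$ is regular in codimension one. Thus $\dim_k\widetilde B/B<\infty$.

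The polynomial $\pi\circ\ell-a_i$ is an $n_i$-th power. Counting the zeros of its derivative shows that at most one $n_i$ exceeds $1$. After translating $\pi$ and rescaling $z$, the ring $\widetilde B$ is spanned by the $\pi^az^j$ with $j\ge0$ and $a+j\rho\ge0$, for one $\rho\in\mathbb Q$. This is the ring of a cyclic quotient of $\A^2$. It has a locally nilpotent derivation with kernel $k[\pi^{-n\rho}z^n]$, where $n$ is the denominator of $\rho$. The conductor has finite codimension, so it contains a non-zero element of this kernel. Multiplying the derivation by that element gives a locally nilpotent derivation of $B$ which does not kill $R$.
\end{proof}

\begin{prop}\label{all}
If $\ml(B)=R$ and $A^{[n]}\cong_kB^{[n]}$, then $A$ is isomorphic to a twist of $B$.
\end{prop}
\begin{proof}
Write $S=B[w]=A[w']$. Assume first that $k$ is algebraically closed. If $x\notin A$, then $x$ is non-constant on some line in $\{a\}\times\A^n$, where $a$ is a regular point of $\Spec A$. Projecting this line to $\Spec B$ contradicts Lemma \ref{toric}. So $x\in A$, and $R\subseteq A$ because $A$ is algebraically closed in $S$.

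We apply Lemma \ref{conv}. Fix $\fm\ni x$ and work with the factors at $\fm$. By part (iii) of that lemma, we may assume that some $D=\partial/\partial w'_j$ induces a derivation of $\overline S$ which does not kill $\overline B$.

The curve $Y=\Spec\overline B$ is connected, since the idempotents of $\hB$ lie in $\hB\cap\hK=\hR$. Let $\cD_0=\{g\in\cD:\partial g\in B\}$, which is a $B$-module. Let $Z\subseteq Y$ be the common zero set of the vector fields $g\partial$ with $g\in\cD_0$. Let $\mathcal L$ be the module of $R$-derivations of $S$ whose divergence for $dz\wedge dw$ lies in $S$. It is generated by $\cD_0\partial$ and the $\partial/\partial w_i$. Hence $Z\times\A^n$ is the locus in $Y\times\A^n$ where $\mathcal L$ spans only $n$ dimensions.

By Lemma \ref{conv}(i), $D$ has divergence zero. So $D\in\mathcal L$, and the flow of $D$ preserves $Z\times\A^n$. It also preserves $\operatorname{Sing}(Y)\times\A^n$. Choose a point over a smooth point of $Y$ at which $D$ has non-zero projection to $Y$. Its orbit avoids both of these sets and projects onto a component of $Y$. As $Y$ is connected, it follows that $Y\cong\A^1$ and $Z=\emptyset$.

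Let $\tau\in\hB$ lift a coordinate of $Y$. Since $Z=\emptyset$, there is $g\in\widehat\cD$ with $\partial g\in\hB$ and $g\,\partial\tau=1$. On $\cT_i$ we get $\tau=b+az(1+\text{small})$, where $a,b\in K_i$ and $v_i(a)=-\nu_i(g)$. From $\nu_i(\tau)\ge0$ and Lemma \ref{taylor} we obtain $v_i(a)=-\rho_i$. Hence $\cT=\hK\langle\tau\rangle$ and $g\partial=\partial/\partial\tau$. The ring $\hB$ contains $\hR\langle\tau\rangle$ and is stable under $\partial/\partial\tau$. Differentiating polynomials in $\tau$ and using $\hB\cap\hK=\hR$ gives
\begin{equation}\label{triv}
\hB=\hR\langle\tau\rangle.
\end{equation}
The logarithmic derivative of $g$ with respect to $\tau$ is $\partial g\in\hR\langle\tau\rangle$. Integrating and exponentiating shows that $g\in g_0\hB^*$, where $g_0=g|_{\tau=0}\in\hK^*$.

By cancellation for curves \cite{AEH}, $\overline A=k^{[1]}$. Let $\tau'\in A$ lift a coordinate. Then $(\tau',w')$ is a system of coordinates of $\widehat S=\hR\langle\tau,w\rangle$, so $\hA=\hR\langle\tau'\rangle$. From $d\zeta\wedge dw'=g\,d\tau\wedge dw$ we get $d\zeta/d\tau'\in g_0\hA^*$. Thus $\theta(\tau')=\tau$ satisfies Lemma \ref{conv}(ii).

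Finally, let $B=B_{d,e}$ with $k$ arbitrary. Both the hypothesis $\ml(B)=R$ and the disc type condition hold over $\overline k$. There (\ref{triv}) is impossible, since $\dim_k\Lambda>1$. So the inclusions $R\subseteq A$ and $\overline B\subseteq\overline A$ hold over $\overline k$, and hence over $k$. Lemma \ref{conv} applies again.
\end{proof}

If $D$ is a non-zero locally nilpotent derivation of a two-dimensional affine domain $B$, then $R=\ker D$ is an affine domain and $B$ is a model for a suitable $x\in R$. So $D$ determines a module $M(B)$.

\begin{thm}\label{crit}
Let $k$ be algebraically closed of characteristic zero, and let $B$ be a two-dimensional affine domain. Assume that $B$ is Cohen--Macaulay or, more generally, that it is not a proper subalgebra of finite codimension in the coordinate ring of a cyclic quotient of $\A^2$.
\begin{enumerate}
\item[\rm(i)] If $B$ has no non-zero locally nilpotent derivation, then $B$ has the cancellation property \cite{CM}.
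\item[\rm(ii)] Otherwise, fix any such derivation. Then $B$ has the cancellation property if and only if $\dim_kM(B)\le1$. In that case $A^{[n]}\cong_kB^{[n]}$ implies $A\cong_kB$ for every $n$.
\end{enumerate}
Statement {\rm(ii)} also holds for $B_{d,e}$ over any field of characteristic zero.
\end{thm}
\begin{proof}
We prove (ii). If $B$ is not of disc type, then $\dim_kM=\infty$ by Lemma \ref{fin}, and cancellation fails by Proposition \ref{many}. Let $B$ be of disc type. If $\ml(B)=R$, combine Propositions \ref{twist}, \ref{suff}, \ref{nec} and \ref{all}. If $\ml(B)\ne R$, apply Lemma \ref{toric} to a general orbit of a second action. By hypothesis $B=\widetilde B$. So $M=0$, and any number of variables can be cancelled by the theorem of \cite{FKZ} quoted in the Introduction.
\end{proof}

\subsection{Double Danielewski surfaces with the cancellation property}\label{s2}

\begin{thm}\label{zero}
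Let $\ch k=0$. A double Danielewski surface $B=B_{d,e}$ has the cancellation property if and only if it is isomorphic to a surface {\rm(\ref{list})} with the same $d,e,r,s$, where $\beta_1=0$ if $(r,e)=(2,1)$ and $\beta_2=0$ if $(r,s,d,e)=(2,2,1,1)$.
\end{thm}
\begin{proof}
By Theorem \ref{crit}, cancellation is equivalent to $\dim_kM\le1$. Since $R+\fn=k+\fn$, this holds if $\fn\subseteq\partial\cD$. Conversely, if $\dim_kM\le1$, then $B$ is of disc type and $\fn\subseteq\partial\cD$. Indeed, if $b\in\fn$ had non-zero image in $M$, some $1+\epsilon b$ would have image zero, contrary to Proposition \ref{suff}.

Translate $z$ by an element of $R$ so that $t$ has no $z^{m-1}$ term. If $U$ is a disc, it is then centred at $0$. Put $\vartheta=z\partial$. The derivation $x^{d+e}\partial$ preserves $B$. The leading term of $\partial t$ is $mx^{-ds-e}z^{m-1}$, so (\ref{basis}) gives, for $c\in K$:
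\begin{equation}\label{lead}
\text{if }c\,\partial t+(\text{terms of degree}<m-1)\in B,\text{ then }c\in x^{d+e}R.
\end{equation}

\noindent
\emph{Step 1.} Suppose that $x\in\partial\cD$. Then $x\vartheta+c\partial$ preserves $B$ for some $c\in K$. As $(\vartheta-m)t$ has degree less than $m-1$, (\ref{lead}) shows that $x\vartheta$ preserves $B$. The element $x(\vartheta-r)y$ of $B$ has degree less than $r$, so it lies in $R[z]$. After changing $y$ by an element of $R[z]$ of degree less than $r$, we thus have $P=Z^r+X^{d-1}f(Z)$ with $f\in k[Z]$ and $\deg f<r$.

On $B/xB$, the derivation $x\vartheta$ kills $z$ and sends $y$ to $zf'-rf$. Hence $(zf'-rf)Q_Y=0$ in $\Lambda$. The coefficient of $y^{s-1}$ gives $zf'-rf=0$, so $f=0$.

Now the $z^iy^j$ are eigenvectors of $\vartheta$, and $x(\vartheta-m)t\in B$ shows that $X^{e-1}$ divides $Q-Y^s$. Dropping the terms divisible by $X^e$, we arrive at
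\begin{equation}\label{form}
P=Z^r,\qquad Q=Y^s+X^{e-1}q(Y,Z).
\end{equation}
Here $q$ is a $k$-linear combination of the $z^iy^j$ ($i<r$, $j<s$) other than $\xi=z^{r-1}y^{s-1}$.

\smallskip\noindent
\emph{Step 2.} Consider any surface of the form (\ref{form}). The derivation $x\vartheta$ preserves $B$. Let $\nu$ be the Gauss valuation with $\nu(x)=1$ and $\nu(z)=\rho$, so that $\nu(y)=e/s$. Since $t=x^{-m\rho}z^m+q/x$, the surface is of disc type if and only if every monomial of $q$ has $\nu\ge1$. Assume this. Then $q(0,0)=0$, and $z$ divides $q$ if $e=1$. Hence $\fn=(x,y,z)B$.

Put $\delta=x^{d+e-1}\partial$ and $q^*=(\vartheta-m)q$. The polynomials $q$ and $q^*$ have the same monomials. We have $\delta z\in xB$ and $\delta y=rx^{e-1}z^{r-1}$. It follows that $\delta q\in xB$; for $e=1$ we use $z\mid q$ and $z^r\in xB$. Therefore
$$\vartheta t=mt+q^*/x,\qquad\delta t\in m\xi/x+B.$$
Let $h\in\{y,z\}$. Then $h\in\partial\cD$ if and only if $h\vartheta+c\partial$ preserves $B$ for some $c\in K$. In that case $xc\partial$ preserves $B$, so by (\ref{lead}) we may take $c\partial\in k\delta$. Thus
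\begin{equation}\label{soc}
h\in\partial\cD\iff hq^*\in k\xi\ \text{ in }\Lambda.
\end{equation}

\noindent
\emph{Step 3.} For $h=z$, condition (\ref{soc}) says that $q=\beta_1z^{r-2}y^{s-1}+z^{r-1}q_1(y)$, where $\deg q_1\le s-2$. For such $q$ we have $\beta_1z^{r-2}y^s\in k\xi$ in $\Lambda$. Indeed, $y^s=0$ if $e\ge2$. If $e=1$ and $\beta_1\ne0$, then $r\ge3$ and $z^{r-2}y^s=-\beta_1z^{2r-4}y^{s-1}$. So condition (\ref{soc}) for $h=y$ now says that $q_1=\beta_2y^{s-2}$. This is the form (\ref{list}).

The valuations of the two monomials of $q$ are
$$d\Big(1-\frac2r\Big)+e\Big(1-\frac2{rs}\Big)\quad\text{and}\quad d\Big(1-\frac1r\Big)+e\Big(1-\frac1s-\frac1{rs}\Big).$$
The first is less than $1$ exactly when $(r,e)=(2,1)$. The second is less than $1$ exactly when $(r,s,d,e)=(2,2,1,1)$. This proves that the stated conditions are necessary.

\smallskip\noindent
\emph{Step 4.} Conversely, let $B$ be on the list. By Steps 2 and 3, for each $h\in\{x,y,z\}$ there is a derivation $\delta_h=h\vartheta+c_h\delta$ of $B$ with $c_h\in k$. By (\ref{rho}) it strictly increases $\nu$, so it maps $B$ into $\fn$. The ideal $\fn$ has an $R$-basis consisting of the $xt^l$ and the elements (\ref{basis}) with $(i,j)\ne(0,0)$. Write a member of this basis, of degree $n$ in $z$, as $bh$ with $b\in B$ and $h\in\{x,y,z\}$. The divergence of $b\delta_h$ is $\delta_h(b)+b\,\partial(hz)$. It lies in $\fn$ and has the same leading term as $(n+1)bh$. By induction on $n$, we get $\fn\subseteq\partial\cD$.
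\end{proof}

\begin{thm}\label{pos}
Let $\ch k=p>0$. If $B=B_{d,e}$ has the cancellation property, then $B$ is of disc type, and $z\mapsto z+x^aw$ maps $B$ into $B[w]$ for every integer $a>\rho$. Consequently, if $p\nmid rs$, then $B$ does not have the cancellation property.
\end{thm}
\begin{proof}
By Proposition \ref{many}, $U$ is a disc. Put $\zeta=z+x^at^p$. As $a>\rho$, this is a coordinate on $U$, and $\partial\zeta=1$. So $\zeta$ is admissible, and there is an isomorphism $\psi:B\to B^\zeta\subseteq B$. For both rings, the fibre over $x=0$ is the only one which is not an affine line. Hence Lemma \ref{iso} gives $\psi(x)=\lambda x$ and $\psi(z)=\gamma\zeta+b$, with $\lambda,\gamma\in k^*$ and $b\in K$.

Let $\tau$ be the automorphism $x\mapsto\lambda x$, $z\mapsto\gamma z+b$ of $K[z]$, and let $\partial^{(j)}$ be the Hasse derivatives. For $h\in\{y,z,t\}$ we have
$$\psi(h)=\sum_jx^{aj}\partial^{(j)}(\tau h)\,t^{pj}\in B.$$
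Since $\deg_z\tau h\le m$, different summands involve disjoint parts of the basis (\ref{basis}). So each $x^{aj}\partial^{(j)}(\tau h)$ lies in $B$. Taking $j=0$ gives $\tau(B)\subseteq B$. Equality holds because $\tau$ is triangular in the basis (\ref{basis}), with diagonal entries in $k^*$. Thus $\tau y,\tau z,\tau t$ generate $B$ over $R$, and $z\mapsto z+x^aw$ maps them into $B[w]$.

By (\ref{rho}) we may take $a=d+e-1$. Then $x^{d+e-1}\partial t\in B$, and the leading term of this element is $mx^{-d(s-1)-1}z^{m-1}$. By (\ref{basis}), this forces $p\mid m$.
\end{proof}

The restriction on $p$ in the last assertion cannot be removed.

\begin{prop}\label{wild}
If $\ch k=p>0$, the surface $xy=z^p$, $xt=y^p$ has the cancellation property.
\end{prop}
\begin{proof}
Let $S=B[w]=A[w']$. The non-smooth locus of $\Spec S$ is the set $x=0$, and it is a cylinder over a subset of $\Spec A$. So $x$ is a unit in $(\Frac A)[w']$, and $x\in A$. The locus where $\Omega_{S/k}$ has the largest fibre dimension is $x=t=0$, and it is also such a cylinder. In the same way, $t\in\overline A$ inside $\overline S=k[t,w]$. By Lemma \ref{conv}, $A\cong B^\zeta$ for some admissible $\zeta$.

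The function $\zeta$ is injective on the disc $U$, and $\partial\zeta\in\hB^*$. After an affine change, $\zeta=z+g$ with $\nu(g)>\rho=(p+1)/p^2$ and $\partial g\in\hB$. Expand $g$ in the monomials $x^az^iy^jt^l$ with $0\le i,j<p$. Each one that occurs has $a\ge0$. For $i>0$ this follows from $\partial g\in\hB$, and for $i=0$ from $a+j/p>\rho$. Also $a+i+j\ge1$. Hence $g$ and $g^p/x$ lie in $\hB$. So does $g^{p^2}/x^{p+1}$, which is a series in $x^{\pm1}$ and $t$ of positive valuation.

Thus $z\mapsto z+g$ maps $\hB$ into itself. It induces the identity on the associated graded ring of $\nu$, and $\hB$ is open, so it maps $\hB$ onto itself. Therefore $B\cong B^\zeta$.
\end{proof}

\subsection{Stable isomorphisms}\label{s3}

Let $k$ be any field. Fix $d,P,Q$ as in (\ref{B}), and write $B_e=B_{d,e}$. The ring
$$C=\hB_e/t\hB_e=\hB_0/(Q)$$
does not depend on $e$, and it is free of rank $m$ over $\hR$. Put $J=x^dQ_Z+P_ZQ_Y\in B_0$, so that $\partial t=x^{-d-e}J$.

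\begin{thm}\label{stable}
For $1\le e<e'$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $B_e^{[1]}\cong B_{e'}^{[1]}$ as $k[x]$-algebras.
\item[\rm(ii)] $B_e^{[n]}\cong B_{e'}^{[n]}$ as $k[x]$-algebras for some $n$.
\item[\rm(iii)] The projection $\hB_e\to C$ has an $\hR$-algebra section.
\end{enumerate}
If $\ch k=0$, they are also equivalent to:
\begin{enumerate}
\item[\rm(iv)] $J$ divides $x^{d+e}$ and $x^eP_Z$ in $\hB_e$.
\end{enumerate}
In any characteristic, {\rm(iii)} holds for some $e$ if and only if $x^a\in JC$ for some $a\ge0$. It then holds for all $e>2a$.
\end{thm}
\begin{proof}
The ring $\hB_e$ is free of rank $m$ over $\hR\langle t\rangle$. So $t$ maps the discs of $U=U(B_e)$ onto the unit disc, with degrees $n_j\ge1$ whose sum is $m$. If all $n_j=1$, then $\cT=F\langle t\rangle$, where $F$ is the separable closure of $\hK$ in $\cT$, and $F$ maps isomorphically onto $C[1/x]$. Write $z',t'$ for the generators of $B_{e'}$. There is a map $B_e\to B_{e'}$ fixing $B_0$, with $t\mapsto x^{e'-e}t'$.

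The first Fitting ideal of $\Omega_{B_e/R}$ is $\mathfrak J=(x^{d+e},x^eP_Z,J)$. The image of $\Omega_{B_e/R}$ in $K[z]\,dz$ is $x^{-d-e}\mathfrak J\,dz$.

\smallskip
(ii)$\Rightarrow$(iii). Write $B_e[w]=B_{e'}[w']$. The Fitting ideals and the modules of top-degree forms are intrinsic to this $R$-algebra. Comparing them shows that the Jacobian of $(z',w')$ with respect to $(z,w)$ lies in $k^*x^{e'-e}$.

Let $\mathcal O$ be the unit disc. The polynomial automorphism $(z',w')$ maps $U(B_e)\times\mathcal O^n$ onto $U(B_{e'})\times\mathcal O^n$. A non-constant polynomial maps a polydisc onto a disc, so the polydiscs making up these two sets correspond bijectively. After rescaling two corresponding polydiscs to unit polydiscs, the map and its inverse have integral coefficients, so the Jacobian is a unit. Hence corresponding depths differ by $e'-e$.

On the other hand, $U(B_{e'})=\{c\in U:v(t(c))\ge e'-e\}$. This set meets each disc of $U$, and the numbers of discs agree. So it meets the $j$-th disc in one disc, which contains all $n_j$ zeros of $t$ and is deeper by $(e'-e)/n_j$. Summing over $j$ gives $n_j=1$ for all $j$.

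Put $C_e=F\cap\hB_e$, and define $C_{e'}$ likewise. We may regard these as orders $C_e\subseteq C_{e'}\subseteq C$ in $F$. Both are isomorphic to the integral closure of $\hR$ in $\hB_e\langle w\rangle$, so comparing discriminants gives $C_e=C_{e'}$. If $C_e\ne C$, choose $c\in C\setminus C_e$ with $xc\in C_e$. Then $xc\in(x,t)\hB_e$, and this ideal maps into $x\hB_{e'}$. Hence $c\in C_{e'}$, a contradiction. So $C_e=C$, which is (iii).

\smallskip
(iii)$\Rightarrow$(i), (iv). A section embeds the $m$-dimensional algebra $C[1/x]$ in $\cT$. By Lemma \ref{discs}(i) there are then $m$ discs, so $\cT=C[1/x]\langle t\rangle$. The determinant of the $\hR\langle t\rangle$-linear map $C\langle t\rangle\to\hB_e$ is therefore a unit of $\hK\langle t\rangle$, and its constant term is a unit of $\hR$. So it is a unit of $\hR\langle t\rangle$, and $\hB_e=C\langle t\rangle$. Since $C$ has only torsion differentials, $dt$ generates the image of the differentials of $\hB_e$ in $\cT\,dz$. That is, $\mathfrak J\hB_e=J\hB_e$. This gives (iv), and shows that $J$ divides a power of $x$ in $C$.

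Composing the section with $\hB_e\to\hB_{e'}$, we get $\hB_{e'}=C\langle t'\rangle$ in the same way. Let $\theta:\hB_{e'}\to\hB_e$ be the $C$-isomorphism with $\theta(t')=t$. It preserves Fitting ideals, so it sends $J$ to a unit multiple of $J$. From $dt=x^{-d-e}J\,dz$ and $dt'=x^{-d-e'}J\,dz'$ we see that $\zeta=x^{e-e'}\theta(z')$ is admissible. As $\theta(B_{e'})=B_e^\zeta$, Proposition \ref{twist} gives (i). The implication (i)$\Rightarrow$(ii) is trivial.

\smallskip
(iv)$\Rightarrow$(iii) when $\ch k=0$. The function $\partial t$ has no zero on $U$, so all $n_j=1$ by Lemma \ref{discs}(ii). By (iv), $\partial/\partial t=x^{d+e}J^{-1}\partial$ preserves $\hB_e$. Differentiating polynomials in $t$, as for (\ref{triv}), gives $\hB_e=(F\cap\hB_e)\langle t\rangle$, and (iii) follows.

\smallskip
Finally, let $x^a\in JC$ and $e>2a$. Then $x^a\in(J,x^e)\hB_e$, so $J$ divides $x^a$ in $\hB_e$. The substitution $z\mapsto z+x^dw$ on $B_0$ sends $Q$ to $x^et+Jw+w^2H(w)$, where $H\in B_0[w]$. Put $w=Ju$. Since $x^et/J^2\in xt\hB_e$, Hensel's lemma gives a solution $u\in xt\hB_e$ of
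$$x^et/J^2+u+u^2H(Ju)=0.$$
The resulting map $\hB_0\to\hB_e$ kills $Q$ and is the natural map modulo $t$. It defines the required section.
\end{proof}

\begin{rem}
{\em The hypothesis of Gupta and Sen is the case $a=0$. It is not necessary, even if the conclusion is required for all $e\ge1$. For example, take $\ch k=0$, $d\ge3$, $P=Z^2-X^2$ and $Q=Y^2-1$. Then $J=4yz$ is a unit multiple of $x$ in $\hB_e$, so (iv) holds for all $e\ge1$. These surfaces are not normal.}
\end{rem}

The exponent $e$ is an isomorphism invariant of $B_{d,e}$ \cite[Theorem 2.3]{GS2}. Theorem \ref{stable} therefore gives:

\begin{cor}
Let $k$ be any field, and suppose that $x^a\in JC$. Then the rings $B_{d,e}$ with $e>2a$ are pairwise non-isomorphic, while the rings $B_{d,e}^{[1]}$ with $e>2a$ are all isomorphic.
\end{cor}

\end{document}
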